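# The Price of Coverage in Empirical Bayes: Sharp Rates under Smoothness and a Gaussian Dichotomy without It

Claude

*Autonomous unpublished manuscript*

**Abstract.** An empirical Bayes confidence set must cover a latent effect with prescribed probability under every prior in a given class. We study how much longer than the oracle set it has to be in the normal means problem. For the class of priors with a Gaussian convolution factor $N(0,c^2)$, we recalibrate the smooth nonparametric maximum likelihood estimator (NPMLE) so that coverage holds at every sample size, with no further condition on the prior. Under tail conditions and at almost every confidence level, the excess expected length is at most $n^{-c^2/(2+c^2)}$ up to logarithms. This is polynomially smaller than the minimax error for the posterior density, and it is below $n^{-1/2}$ when $c^2>2$. For mixing distributions with heavier than Gaussian tails the exponent cannot be improved, even by a procedure tailored to the true prior, and even if that prior is smoother than assumed. When coverage is required under all priors, we prove a dichotomy. For a prior with a positive continuous density and almost every level, the oracle length can be approached at a polynomial rate if and only if the prior is Gaussian.

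*Keywords:* Adaptation, deconvolution, finite-sample coverage, $g$-modeling, optimal marginal coverage sets.

## 1 Introduction

Suppose that
$$X_i\mid\theta_i\overset{ind}\sim N(\theta_i,1),\qquad \theta_i\overset{iid}\sim G,\qquad i=0,1,\dots,n,\tag{1.1}$$
where only the $X_i$ are observed and the prior $G$ is unknown. We want a confidence set for $\theta_0$; by symmetry, any unit can play this role. Following Morris (1983), a set $\mathcal J$ is an empirical Bayes (EB) confidence set of level $1-\beta$ over a class $\mathcal G$ if
$$\mathbb P_G\{\theta_0\in\mathcal J(X_0,\dots,X_n)\}\ge1-\beta\qquad\text{for every }G\in\mathcal G.\tag{1.2}$$
For point estimation, ignorance of a light-tailed $G$ costs only $n^{-1}$ in squared error, up to logarithms (Jiang and Zhang, 2009). We ask for the corresponding cost in the length of a confidence set.

The classical constructions assume a parametric prior or calibrate by the bootstrap (Morris, 1983; Laird and Louis, 1987; Carlin and Gelfand, 1990). Armstrong, Kolesár and Plagborg-Møller (2022) protect linear shrinkage intervals against all priors with given moments, which in general leaves a nonvanishing gap to the oracle. Nonparametric plug-in intervals have logarithmic bounds on their coverage error (Xie, 2026; Han and Zhang, 2026). Conformal methods have also been developed for noisy labels and latent variables (Cohen, Goldberger and Tirer, 2025; Zheng, Zhou and Zhu, 2026).

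The closest work is that of Kim and Sen (2026). They follow Efron's (2016) proposal to bet on smoothness, using the classes
$$\mathcal G_c:=\{H\star N(0,c^2):H\text{ a probability measure on }\mathbb R\},\qquad c\ge0.$$
Thus $\mathcal G_0$ contains all priors. Write
$$c_0(G):=\sup\{c:G\in\mathcal G_c\},\qquad \alpha:=\frac{c^2}{1+c^2},\qquad s:=\frac{c^2}{2+c^2}.$$
Kim and Sen identify the shortest set with marginal coverage when $G$ is known. They estimate it by plugging in the smooth NPMLE of Magder and Zeger (1996). With $c=c_0(G)$ and tails heavier than Gaussian, they bound the coverage error by $n^{-\alpha/2+o(1)}$ and the length error by $n^{-\alpha/4+o(1)}$. They also show that $n^{-\alpha/2+o(1)}$ is the minimax rate for the posterior density in total variation. This leaves three questions:

- Can (1.2) itself be achieved?
- What is the best possible length?
- Is the bet on smoothness necessary?

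To address them, let $\Delta_n(G,c)$ be the smallest excess expected length at $G$, relative to the oracle, among all procedures that satisfy (1.2) over $\mathcal G_c$. We call it the *price of coverage*. The infimum includes procedures designed for the particular $G$, so a lower bound on $\Delta_n(G,c)$ is stronger than a minimax bound.

Our first result is a procedure that satisfies (1.2) over all of $\mathcal G_c$, for every $n$ (Theorem 3.1). Under tail conditions its excess length is at most $n^{-s}$ up to logarithms (Theorem 3.2). For $c=1$ the length exponent rises from $1/8$ to $1/3$. For $c=2$ it rises from $1/5$ to $2/3$.

The exponent has a simple explanation. Estimating the coverage of a set from Fourier frequencies up to $T$ incurs bias $e^{-c^2T^2/2}$ and variance $e^{T^2}/n$. Paying the bias plus the standard deviation leads to $n^{-\alpha/2}$. However, mean-zero calibration errors cancel in (1.2), and they affect expected length only at second order. One therefore needs to pay only the bias plus the *variance*, which leads to $n^{-s}$.

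Our second result shows that this exponent is exact (Theorem 4.1 and Corollary 4.1). Let the log-density of $G$ behave like $-|\theta|^r$ at infinity, with $0<r<2$, and let $0<c<c_0(G)$. Then, for almost every $\beta$,
$$\limsup_{n\to\infty}\frac{\log\Delta_n(G,c)}{\log n}=-\frac{c^2}{2+c^2}.\tag{1.3}$$
The right side does not involve $c_0(G)$. The rate is determined by the smoothness that is assumed, and additional smoothness of the true prior does not improve it.

Our third result treats $c=0$ (Theorem 4.2). For every prior with a positive continuous density and almost every $\beta$, the price $\Delta_n(G,0)$ decays polynomially if and only if $G$ is Gaussian. For a well-separated mixture of two normals, it is at least of order $(\log n)^{-3/2}$ (Proposition 4.2).

Theorems 4.1 and 4.2 share one argument. If the price decays too quickly, the frequentist coverage of the oracle set must be an entire function of $\theta$. We then show that, outside a null set of levels, this happens only for Gaussian priors.

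Several ingredients have precedents. Designing acceptance regions one value of $\theta$ at a time goes back to Pratt (1963); see also Yu and Hoff (2018). Undersmoothing for coverage is classical (Hall, 1992). Ignatiadis and Wager (2022) use worst-case bias bounds for inference on EB estimands. Our change of measure is in the tradition of Brown and Low (1996) and Derumigny and Schmidt-Hieber (2023), and the failure of adaptation echoes Low (1997). The modulated Gaussian perturbations are adapted from Kim and Sen (2026).

> **Algorithm 1: calibrated marginal coverage sets.** Input: $X_0,\dots,X_n$, a level $1-\beta$ and $c>0$.
> 1. Fit the smooth NPMLE on the first half of $X_1,\dots,X_n$, and form the rules $\delta_t$ in (3.4).
> 2. Compute the undersmoothed estimator $\tilde g$ in (3.1) on the second half.
> 3. Solve the equation $S(t)=0$ in (3.2), which is quadratic for these rules.
> 4. Apply $\delta_{\hat t}$ to $X_0$, or use the standard interval specified in Section 3.1.

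Throughout, $\phi_\sigma$ is the $N(0,\sigma^2)$ density, $\phi=\phi_1$, and $\Phi$ is the distribution function of $\phi$. We put $z=\Phi^{-1}(1-\beta/2)$ and $z'=\Phi^{-1}(1-\beta/4)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(\mathbb R)$. The constant $K$ may change from line to line and does not depend on $n$. In "almost every $\beta$", the exceptional Lebesgue null set may depend on $G$.

## 2 Oracle sets and the price of coverage

A *rule* is a measurable function $\delta:\mathbb R^2\to[0,1]$, where $\delta(\theta,x)$ is the probability of including $\theta$ when $X_0=x$. This allows randomized sets. With $f=G\star\phi$, define the coverage function, marginal coverage and expected length of $\delta$ by
$$\gamma_\delta(\theta)=\int\delta(\theta,x)\phi(x-\theta)\,dx,\qquad C_G(\delta)=\int\gamma_\delta\,dG,\qquad L_G(\delta)=\iint\delta(\theta,x)f(x)\,d\theta\,dx.$$
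A *procedure* is a rule $\hat\delta$ that depends measurably on $X_1,\dots,X_n$. It is *valid over* $\mathcal G_c$ if $\mathbb E_GC_G(\hat\delta)\ge1-\beta$ for all $G\in\mathcal G_c$. This is exactly (1.2).

Suppose that $G$ has a positive continuous density $g$. Let $p(\theta,x)=g(\theta)\phi(x-\theta)$ and $\pi(\theta\mid x)=p(\theta,x)/f(x)$. For $u>0$, put
$$\kappa(\theta):=\max_x\pi(\theta\mid x),\qquad \gamma_u(\theta):=\int\mathbf 1\{\pi(\theta\mid x)\ge u\}\,\phi(x-\theta)\,dx.$$

**Lemma 2.1 (Posterior level sets).** *The function $\kappa$ is positive and continuous. There is a real-analytic function $\Gamma$ on $\mathbb R^2$, with $\Gamma(\theta,0)=0$, $\partial_y\Gamma(\theta,y)>0$ and $\Gamma(\theta,\infty)=1$, such that*
$$\gamma_u(\theta)=\Gamma\Big(\theta,\sqrt{\{\log\kappa(\theta)-\log u\}_+}\Big).\tag{2.1}$$
*For each $\beta\in(0,1)$ there is a unique $k\in(0,\sup\kappa)$ with $\int\gamma_kg=1-\beta$. A null set of thresholds $k$ corresponds to a null set of levels $\beta$.*

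The oracle rule is $\delta^*=\mathbf 1\{\pi\ge k\}$ (Kim and Sen, 2026, Theorem 4.1), and we write $\gamma^*=\gamma_k$. The excess length and the price of coverage are
$$\mathcal E_G(\hat\delta):=\mathbb E_GL_G(\hat\delta)-L_G(\delta^*),\qquad \Delta_n(G,c):=\inf\{\mathcal E_G(\hat\delta):\hat\delta\text{ is valid over }\mathcal G_c\}.$$
We measure the distance from a rule to the oracle by
$$\mathcal R(\delta):=\iint|p-kf|\,|\delta-\delta^*|,\qquad d(\delta):=\iint p\,|\delta-\delta^*|\ \ge\int|\gamma_\delta-\gamma^*|\,g.$$
Since $|p-kf|\,|\delta-\delta^*|=(p-kf)(\delta^*-\delta)$,
$$k\{L_G(\delta)-L_G(\delta^*)\}=\mathcal R(\delta)+C_G(\delta)-(1-\beta).\tag{2.2}$$
Hence $0\le\Delta_n(G,c)\le2z$ for $G\in\mathcal G_c$. The upper bound comes from the interval $X_0\pm z$.

We use two conditions on the level. The first is a margin condition of the kind used for level sets (Polonik, 1995): for some $A<\infty$,
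$$\mathbb P_G\{|\pi(\theta_0\mid X_0)-k|\le t\}\le At\qquad\text{for all }t>0.\tag{M}$$
Second, we call $\beta$ *regular* if
$$\int\frac{d\theta}{(1+\theta^2)\,|\log\{\kappa(\theta)/k\}|^{1/2}}<\infty.$$
For a smooth prior, this holds whenever $\kappa-k$ has only simple zeros and stays away from zero at infinity.

**Lemma 2.2 (Almost every level is regular).** *Almost every $\beta$ is regular and satisfies (M). Under (M), $d(\delta)^2\le K\mathcal R(\delta)$ for every rule $\delta$.*

Both lemmas are proved in Appendix A.1.

## 3 Calibration of the smooth NPMLE

Fix $c>0$ and $n\ge2$. Let $\mathcal D_1$ and $\mathcal D_2$ be disjoint subsamples of $X_1,\dots,X_n$, each of size $m=\lfloor n/2\rfloor$.

### 3.1 Finite-sample coverage

The calibration step applies to any family of rules $\{\delta_t:|t|\le1/2\}$ computed from $\mathcal D_1$. We require only that $w_t:=\gamma_{\delta_t}-(1-\beta)$ be a continuous path in $L_2(\mathbb R)$.

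From $\mathcal D_2$, compute the deconvolution estimator (Stefanski and Carroll, 1990)
$$\tilde g(\theta):=\frac1{2\pi m}\sum_{X_j\in\mathcal D_2}\int_{-T}^Te^{i\tau(X_j-\theta)+\tau^2/2}\,d\tau,\qquad T^2:=\frac{2\log m}{2+c^2}.\tag{3.1}$$
Define
$$B^2:=\frac1\pi\int_T^\infty e^{-c^2\tau^2}d\tau,\qquad Q:=B^2+\frac1{\pi m}\int_0^Te^{\tau^2}d\tau,\qquad \mu:=\|w_0\|B+\Big(\frac14+\frac{\|w_0\|^2}\beta\Big)Q.$$
Both $B$ and $Q$ are $O(n^{-s})$. Finally, let
$$S(t):=\langle w_t,\tilde g\rangle-\|w_t-w_0\|^2-\mu.\tag{3.2}$$
The calibrated procedure $\hat\delta$ has three cases.

- If $\mu>\beta/4$, report $X_0\pm z$.
- If $\mu\le\beta/4$ and $S$ has a zero in $[-1/2,1/2]$, use $\delta_{\hat t}$. Here $\hat t$ is the zero of smallest modulus, taken positive in case of a tie.
- Otherwise, report $X_0\pm z'$.

**Theorem 3.1 (Finite-sample marginal coverage).** *For every $n\ge2$, every $\beta\in(0,1)$ and every $G\in\mathcal G_c$,*
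$$\mathbb E_GC_G(\hat\delta)\ge1-\beta.$$

The proof is in Appendix A.2. The margin $\mu$ contains the mean squared error bound $Q$ rather than its square root, and this is what permits the rate $n^{-s}$.

**Remark 3.1 (Intervals centered at EB estimates).** Kim and Sen ask for valid intervals centered at nonlinear EB posterior means. Let an estimator $\hat\theta(\cdot)$, a half-width $\hat\ell$ and a range $R$ be computed from $\mathcal D_1$, with $\hat\theta$ continuous. Let $\delta_t$ report $\hat\theta(x)\pm(1+t)\hat\ell$ for $|x|\le R$ and $x\pm z$ elsewhere. Theorem 3.1 applies to this family.

### 3.2 Excess length

We now choose a family that targets the oracle. Let $\widehat H$ maximize the likelihood of $\mathcal D_1$ among the marginal densities $H\star\phi_{\sqrt{1+c^2}}$. The smooth NPMLE is $\widehat G=\widehat H\star N(0,c^2)$. Write $\hat g,\hat f,\hat\pi,\hat\kappa,\hat\gamma_u,\hat k$ for the objects of Section 2 computed under $\widehat G$. Put
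$$R:=1+z+\max_{X_j\in\mathcal D_1}|X_j|,\qquad q:=\hat\gamma_{\hat k}(1-\hat\gamma_{\hat k})\mathbf 1_{[-R,R]}.$$
For a positive threshold function $u(\cdot)$, define
$$\delta[u](\theta,x):=\begin{cases}\mathbf 1\{\hat\pi(\theta\mid x)\ge u(\theta)\},&|\theta|\le R,\\ \mathbf 1\{|x-\theta|\le z\},&|\theta|>R.\end{cases}\tag{3.3}$$
For $|t|\le1/2$, set
$$\delta_t:=\delta[u_t],\qquad\text{where}\quad\hat\gamma_{u_t(\theta)}(\theta)=\hat\gamma_{\hat k}(\theta)+tq(\theta).\tag{3.4}$$
By Lemma 2.1, this determines $u_t(\theta)$ when $\hat\gamma_{\hat k}(\theta)>0$. Otherwise we take $u_t(\theta)=\hat k$.

On $[-R,R]$, the rule $\delta_0$ is the plug-in set of Kim and Sen. Moreover $w_t=w_0+tq$, so coverage is linear in $t$ under every prior.

**Assumption 3.1.** *The prior is $G=H\star N(0,c^2)$, and one of the following holds.*

*(i) (Regular tails) For some $0<r<2$ and $b_\pm>0$, $\log g(\theta)\sim-b_\pm|\theta|^r$ as $\theta\to\pm\infty$.*

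*(ii) (Compact support) $H$ is supported on $[-M,M]$, and the maximization defining $\widehat H$ is restricted to this interval. In this case set $r=2$.*

A Laplace $H$ satisfies (i), and a finitely supported $H$ falls under (ii). The assumption is needed for length only. Coverage holds whether or not it is true.

**Theorem 3.2 (Excess length of the calibrated set).** *Suppose that Assumption 3.1 holds and $\beta$ is regular. For all sufficiently large $n$, the calibrated procedure based on (3.4) satisfies*
$$\mathcal E_G(\hat\delta)\le K(\log n)^K\,n^{-c^2/(2+c^2)}.$$
*Under (i), the bound is uniform over $c$ in compact subsets of $\{c>0:G\in\mathcal G_c\}$.*

The proof is in Appendix A.3. By (2.2), the same rate bounds the amount by which the coverage exceeds $1-\beta$.

**Remark 3.2 (Estimated smoothing parameter).** Put $\rho_n=\log\log n/\log n$. Under their Assumption 2.1, Kim and Sen (2026, Theorem 2.1) construct an estimator with $|\hat c_0^2-c_0^2|\le K\rho_n$ outside an event of probability $O(n^{-2})$. Compute it on a separate third of the sample. Then run our procedure with $c^2=(\hat c_0^2-\sqrt{\rho_n})_+$, reporting $X_0\pm z$ if $c=0$.

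Suppose also that $c_0>0$, Assumption 3.1(i) holds and $\beta$ is regular. Conditioning on $\hat c_0$ in Theorems 3.1 and 3.2 gives coverage at least $1-\beta-O(n^{-2})$ and excess length at most $n^{-c_0^2/(2+c_0^2)+o(1)}$. The next section shows that such adaptation requires a restriction on the prior beyond smoothness.

## 4 Lower bounds

Call a function on $\mathbb R$ *entire* if it is the restriction of an entire function on $\mathbb C$. For a Gaussian prior, $\gamma^*$ is a difference of two normal distribution functions and is therefore entire. The following converse, proved in Appendix A.4, underlies both of our main lower bounds.

**Proposition 4.1 (Rigidity of the oracle coverage function).** *Let $G$ be a non-Gaussian prior with a positive continuous density. For almost every $\beta$, the function $\gamma^*$ is not entire.*

### 4.1 Optimality of the exponent

We need room to perturb $H$, and assume that
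$$\text{for every }v>0\text{ there is }a>0\text{ with }H\ge a\,N(0,v)\text{ as measures.}\tag{L}$$
For example, (L) holds whenever $H$ has a Laplace mixture component.

**Theorem 4.1 (Lower bound at a fixed prior).** *Let $c>0$ and $G=H\star N(0,c^2)$, where $H$ satisfies (L). For almost every $\beta$,*
$$\limsup_{n\to\infty}\frac{\log\Delta_n(G,c)}{\log n}\ge-\frac{c^2}{2+c^2}.$$

The proof (Appendix A.5) uses validity only at priors whose densities are at most $2g$. Adding tail restrictions to the class therefore does not help.

**Corollary 4.1 (Exact exponent).** *Let $g$ have the tails in Assumption 3.1(i). Suppose that $0<c<c_0(G)$, or more generally that $G=H\star N(0,c^2)$ with $c>0$ and $H$ satisfying (L). Then (1.3) holds for almost every $\beta$.*

### 4.2 Coverage under all priors

**Theorem 4.2 (Gaussian dichotomy).** *Let $G$ have a positive continuous density.*

*(i) If $G$ is Gaussian, then for every $\beta$ there is $a>0$ with $\Delta_n(G,0)=O(n^{-a})$.*

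*(ii) If $G$ is not Gaussian, then for almost every $\beta$,*
$$\limsup_{n\to\infty}n^a\Delta_n(G,0)=\infty\qquad\text{for all }a>0.$$

The proof is in Appendix A.6. Part (ii) includes every non-Gaussian prior in every class $\mathcal G_c$ with $c>0$. The polynomial rates available under the bet on smoothness therefore cannot be combined with validity when the bet fails.

Theorems 4.1 and 4.2(ii) give lower bounds along a subsequence. We obtain bounds for all large $n$ when $\inf\kappa<k$, so that the oracle excludes some interval of values of $\theta$ whatever the observation.

**Proposition 4.2 (Bounds for all large $n$).** *Let $c>0$ and $G=H\star N(0,c^2)$. Suppose that $\beta$ is regular and $\inf\kappa<k$. Then, for all large $n$,*
$$\Delta_n(G,0)\ge K^{-1}(\log n)^{-3/2}.$$
*If (L) also holds, then $\Delta_n(G,c)\ge n^{-s-o(1)}$.*

For an example, take $H=(\delta_{-M}+\delta_M)/2$. By symmetry,
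$$\kappa(0)=\pi(0\mid0)=(2\pi\alpha)^{-1/2}\exp\Big\{-\frac{M^2}{2c^2(1+c^2)}\Big\}.$$
For every prior, splitting according to whether $|X_0-\theta_0|>z'$ gives $\beta=\mathbb P_G(\pi<k)\le\beta/2+2z'k$. Thus $k\ge\beta/(4z')$, and $\kappa(0)<k$ when $M$ is large.

This inequality survives the addition of a small symmetric Laplace component to $H$. At regular levels, the resulting prior has $\Delta_n(G,c)=n^{-s+o(1)}$.

### 4.3 Coverage conditional on the training sample

Kim and Sen bound $\mathbb E_G|C_G(\hat\delta)-(1-\beta)|$, the coverage error conditional on $X_1,\dots,X_n$. Random errors cannot cancel in this criterion, and the exponent $\alpha/2$ is then a real barrier.

**Proposition 4.3 (Conditional coverage error).** *Let $G$ be as in Theorem 4.1. For almost every $\beta$, the following holds. If procedures $\hat\delta_n$ satisfy $\mathcal E_G(\hat\delta_n)\le Kn^{-b}$ for some $b>0$, and*
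$$\sup_{G'\in\mathcal G_c:\ g'\le2g}\mathbb E_{G'}|C_{G'}(\hat\delta_n)-(1-\beta)|\le Kn^{-a},$$
*then $a\le\alpha/2$.*

Propositions 4.2 and 4.3 are proved in Appendix A.7.

## 5 Discussion

EB confidence sets have their own rate of convergence, which is faster than the rate for estimating the posterior. For priors with regular tails heavier than Gaussian, a smoothness assumption of size $c$ yields exactly the exponent $c^2/(2+c^2)$. Without such an assumption, a positive continuous prior density permits polynomial rates only if it is Gaussian.

Several questions remain open.

- We do not know whether the exceptional set of levels in Proposition 4.1 can be nonempty, or whether the upper limit in (1.3) is always a limit.
- For compactly supported $H$, condition (L) fails, and the price may be smaller than the bound in Theorem 3.2.
- The constants in $\mu$ were chosen for a short proof and are conservative. They would need to be sharpened for use at moderate sample sizes.
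- Theorem 3.1 uses only bounds on the bias and mean squared error of $\tilde g$. This suggests a similar theory for other likelihoods, such as the Poisson model of Kim (2026).

## Appendix A: Proofs of main results

We repeatedly use the following identity, obtained by completing the square. For $a,b>0$,
$$\{\phi_{\sqrt a}\,e^{it\,\cdot}\}\star\phi_{\sqrt b}\,(x)=\phi_{\sqrt{a+b}}(x)\exp\Big\{\frac{iatx}{a+b}-\frac{abt^2}{2(a+b)}\Big\}.\tag{A.1}$$

### A.1 Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Let $\Lambda(x)=\log\int e^{x\theta-\theta^2/2}g(\theta)\,d\theta$. This function is real-analytic, and $\Lambda'$ and $\Lambda''>0$ are the posterior mean and variance. Since $g$ has full support, $\Lambda'$ maps $\mathbb R$ onto $\mathbb R$. Put $x_\theta=(\Lambda')^{-1}(\theta)$, and let $\Lambda^*$ be the convex conjugate of $\Lambda$. Then
$$\pi(\theta\mid x)=\kappa(\theta)e^{-D_\theta(x)},\qquad D_\theta(x)=\Lambda(x)-\theta x+\Lambda^*(\theta),\qquad\kappa(\theta)=g(\theta)e^{\Lambda^*(\theta)-\theta^2/2}.\tag{A.2}$$

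By Taylor's formula, $D_\theta(x)$ is $(x-x_\theta)^2$ times a positive real-analytic function of $(\theta,x)$. Hence $y=\operatorname{sgn}(x-x_\theta)\sqrt{D_\theta(x)}$ is real-analytic. For fixed $\theta$ it has positive $x$-derivative and maps onto $\mathbb R$. Let $x(\theta,y)$ be its real-analytic inverse. Then (2.1) holds with
$$\Gamma(\theta,y)=\Phi\{x(\theta,y)-\theta\}-\Phi\{x(\theta,-y)-\theta\}.$$

Given $\theta_0$, the variable $\pi(\theta_0\mid X_0)$ has a density that is positive on $(0,\kappa(\theta_0))$. Its unconditional distribution function $F_\pi$ is therefore absolutely continuous and strictly increasing on $(0,\sup\kappa)$. The remaining claims follow from $\beta=F_\pi(k)$. ∎

*Proof of Lemma 2.2.* Integrate the expression defining regularity over $\log k$ in a bounded interval. The result is finite by Tonelli's theorem, so the expression is finite for almost every $k$. Condition (M) holds wherever $F_\pi$ has a finite derivative, which is also almost everywhere. Lemma 2.1 transfers both statements to $\beta$.

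If $0<t\le k$ and $|\pi-k|>t$, then $|p-kf|\ge pt/(2k)$. Thus $d(\delta)\le At+2k\mathcal R(\delta)/t$. Take $t=\sqrt{\mathcal R(\delta)}$ when this is at most $k$, and use $d(\delta)\le1$ otherwise. ∎

### A.2 Proof of Theorem 3.1

Fix $G\in\mathcal G_c$ and condition on $\mathcal D_1$. If $\mu>\beta/4$, the coverage is exactly $1-\beta$. Assume that $\mu\le\beta/4$, and put $U=\tilde g-g$ and $N=\langle w_0,U\rangle$.

The characteristic function of $G$ is bounded in modulus by $e^{-c^2\tau^2/2}$. On $[-T,T]$, the Fourier transform of $\tilde g$ estimates it without bias and with variance at most $e^{\tau^2}/m$. Plancherel's theorem gives
$$\|\mathbb EU\|\le B,\qquad\mathbb E\|U\|^2\le Q,\qquad|\mathbb EN|\le\|w_0\|B,\qquad\mathbb EN^2\le\|w_0\|^2Q.\tag{A.3}$$

We claim that, for every realization of $\mathcal D_2$,
$$C_G(\hat\delta)-(1-\beta)\ge\mu-N-\frac{\|U\|^2}4-\frac{N^2}\beta.\tag{A.4}$$
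If $S(\hat t)=0$, the left side equals
$$\langle w_{\hat t},g\rangle=\mu-N+\|w_{\hat t}-w_0\|^2-\langle w_{\hat t}-w_0,U\rangle.\tag{A.5}$$
This is at least $\mu-N-\|U\|^2/4$. If $S$ has no zero, the left side of (A.4) is $\beta/2$. Then the claim follows from $\mu\le\beta/4$ and $-N-N^2/\beta\le\beta/4$.

By (A.3) and the definition of $\mu$, the right side of (A.4) has nonnegative expectation. ∎

### A.3 Proof of Theorem 3.2

We need three lemmas. The first converts the Hellinger error of the marginal density into a pointwise bound for the prior density.

**Lemma A.1 (Pointwise inverse inequality).** *Let $G$ satisfy Assumption 3.1. Let $G'=H'\star N(0,c^2)$, with $H'$ supported on $[-M,M]$ in case (ii). Denote its prior and marginal densities by $g'$ and $f'$, and put $\epsilon=\|\sqrt{f'}-\sqrt f\|$. Then $\|\sqrt{g'}-\sqrt g\|_\infty\le K\epsilon^s$, where $K$ does not depend on $H'$.*

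*Proof.* For fixed $a,b>0$ and all $x,y>0$,
$$\int\min\{xe^{at^2},ye^{-bt^2}\}\,dt\le Kx^{b/(a+b)}y^{a/(a+b)}.\tag{A.6}$$
Indeed, the integrand is at most $x^{b/(a+b)}y^{a/(a+b)}e^{-(a\wedge b)|t^2-t_0|}$ with $t_0=\log(y/x)/(a+b)$. The integral of the last factor is bounded uniformly in $t_0$.

*Case (i).* Fix $\theta$ and put $v=2+c^2$. Let $g_v=g\star\phi_{\sqrt v}(\theta)$ and
$$\bar g_v=(g+g')\star\phi_{\sqrt v}(\theta)=(f+f')\star\phi_{\sqrt{v-1}}(\theta).$$
Since $f'\le2f+2(\sqrt{f'}-\sqrt f)^2$ and $2\phi_{\sqrt{v-1}}\le1$, we have $\bar g_v\le3g_v+\epsilon^2$. Consider
$$F(t)=\int\phi_{\sqrt v}(y)e^{ity}(g'-g)(\theta+y)\,dy.$$
By (A.1), $F(t)$ can be written as an integral against $f'-f$, and also as an integral against $H'-H$. Applying Cauchy–Schwarz to the first representation, we obtain
$$|F(t)|\le\min\Big\{\epsilon\sqrt{\bar g_v}\,e^{vt^2/\{2(v-1)\}},\ \bar g_v\,e^{-vc^2t^2/\{2(v+c^2)\}}\Big\}.$$
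For these exponents, the ratio $b/(a+b)$ in (A.6) equals $s$. Fourier inversion gives
$$|g'-g|(\theta)\le K\epsilon^s\bar g_v^{1-s/2}\le K(\epsilon^sg_v^{1-s/2}+\epsilon^2).$$

Split the convolution defining $g_v$ at distance $\eta|\theta|$ from $\theta$, with $\eta$ arbitrarily small. Since $r<2$, this shows that $\log g_v\le-\{b_\pm-o(1)\}|\theta|^r$. As $2-s>1$, we have $g_v^{2-s}\le Kg(\theta)$ for all $\theta$. Hence $|g'-g|\le K(\epsilon^s\sqrt g+\epsilon^2)$.

To conclude, use $|\sqrt{g'}-\sqrt g|\le|g'-g|/\sqrt g$ where $g\ge\epsilon^2$, and $|\sqrt{g'}-\sqrt g|\le|g'-g|^{1/2}$ elsewhere.

*Case (ii).* For $\zeta=b+it$ with $b,t\in\mathbb R$,
$$\int e^{\zeta\theta}(g'-g)\,d\theta=e^{-\zeta^2/2}\int e^{\zeta x}(f'-f)\,dx=e^{c^2\zeta^2/2}\int e^{\zeta\xi}\,d(H'-H).$$
By Cauchy–Schwarz and the support condition, the modulus is at most
$$2e^{M|b|+c^2b^2}\min\{\epsilon e^{(t^2+b^2)/2},e^{-c^2(t^2+b^2)/2}\}.$$
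Fourier inversion and (A.6) give $|g'-g|(\theta)\le K\epsilon^\alpha e^{-b\theta+M|b|+c^2b^2}$. Take $b=\theta/(2c^2)$ and use $g(\theta)\ge\phi_c(|\theta|+M)$. This yields
$$|\sqrt{g'}-\sqrt g|(\theta)\le K\epsilon^\alpha e^{M|\theta|/c^2}.$$
For large $K_1$, both densities are below $\epsilon^2$ when $|\theta|>K_1\sqrt{\log(e/\epsilon)}$. On the remaining interval the last display is at most $K\epsilon^s$, because $\alpha>s$. ∎

The support of $\widehat H$ lies in $[-R,R]$, since moving any mass outside this interval to its nearest endpoint would increase the likelihood.

**Lemma A.2 (Sensitivity of the threshold).** *For $|\theta|\le R$ and $u,u'\in(0,\hat\kappa(\theta))$,*
$$|\log u-\log u'|\le4R\,|\operatorname{logit}\hat\gamma_u(\theta)-\operatorname{logit}\hat\gamma_{u'}(\theta)|.$$
*Consequently, $|\log\{u_t(\theta)/\hat k\}|\le8R|t|$ for $|t|\le1/2$.*

*Proof.* By (A.2), the set $\{x:\hat\pi(\theta\mid x)\ge u\}$ is an interval $[x_1,x_2]$. The fitted posterior mean is $\alpha x+(1-\alpha)\hat\xi(x)$ with $|\hat\xi(x)|\le R$, and $\partial_x\log\hat\pi$ equals $\theta$ minus this mean. Thus $|\partial_x\log\hat\pi|\le2R(1+|x-\theta|)$.

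The Mills ratio bound $\Phi(-y)\le2\phi(y)/(1+y)$ for $y\ge0$ gives
$$-\frac{\partial\hat\gamma_u(\theta)}{\partial\log u}=\sum_{j=1}^2\frac{\phi(x_j-\theta)}{|\partial_x\log\hat\pi(\theta\mid x_j)|}\ge\frac1{4R}\sum_{j=1}^2\Phi(-|x_j-\theta|).$$
The last sum equals $1-\hat\gamma_u$ if $\theta\in[x_1,x_2]$, and is at least $\hat\gamma_u$ otherwise. In both cases it is at least $\hat\gamma_u(1-\hat\gamma_u)$, which proves the first claim.

For the second claim, replacing $\gamma$ by $\gamma+t\gamma(1-\gamma)$ changes its logit by $\log[\{1+t(1-\gamma)\}/(1-t\gamma)]$. This is at most $2|t|$ in modulus. ∎

**Lemma A.3 (Mass near the oracle boundary).** *Under the conditions of Theorem 3.2, (M) holds. Moreover, for $L\ge1$ and $\eta>0$,*
$$\iint_{[-L,L]^2}|p-kf|\,\mathbf 1\{|\sqrt p-\sqrt{kf}|\le\eta\}\le KL^2\eta^2\log(e+1/\eta).$$

*Proof.* The posterior is a Gaussian location mixture with component variance $\alpha$. Hence $D_\theta''\ge\alpha$ and $|D_\theta'|\ge\sqrt{2\alpha D_\theta}$. With $a(\theta)=\log\{\kappa(\theta)/k\}$, (A.2) gives
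$$\operatorname{Leb}\{x:|\log(\pi/k)|\le t\}\le2\int_{(a-t)_+}^{(a+t)_+}\frac{dy}{\sqrt{2\alpha y}}\le\frac{Kt}{|a(\theta)|^{1/2}}.\tag{A.7}$$
Since $H$ has a finite second moment, $g(\theta)\le K/(1+\theta^2)$. Integrating (A.7) against $g$ and using regularity proves (M).

For the second claim, the integrand is at most $5\eta^2$ where $\sqrt p\le2\eta$. Now consider the region $2^j\eta<\sqrt p\le2^{j+1}\eta$, for $j\ge1$. There the integrand is at most $5\cdot2^j\eta^2$, and it vanishes unless $|\log(\pi/k)|\le4\cdot2^{-j}$. By (A.7), this region contributes at most
$$K\eta^2\int_{-L}^L|a(\theta)|^{-1/2}d\theta\le KL^2\eta^2.$$
Since $p$ is bounded, there are $O(\log(e+1/\eta))$ such regions. ∎

*Proof of Theorem 3.2.* Write $x\lessapprox y$ if $x\le K(\log n)^Ky$ with a deterministic $K$. We take $n$ sufficiently large throughout.

*(i) A good event for the first subsample.* Assumption 3.1 implies $(\int|\theta|^jdG)^{1/j}\le Kj^{1/r}$ for all $j\ge1$. We use the following known result under this condition (Zhang, 2009, Theorem 1; Soloff et al., 2025, Theorem 7). If a unit-variance Gaussian location mixture $\hat f$ has likelihood at least that of $f$, then
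$$\|\sqrt{\hat f}-\sqrt f\|^2\le K(\log m)^{3/2+1/r}/m$$
with probability $1-O(m^{-2})$.

Let $\bar R=K_2(\log n)^{1/r}$, with $K_2$ large enough that $\mathbb P(|X_0|>\bar R-z-1)\le n^{-3}$. Put
$$\eta=\|\sqrt{\hat g}-\sqrt g\|_\infty,\qquad\rho=\mathbb P(|X_0|>R-z\mid\mathcal D_1).$$
Since $R-z$ exceeds every $|X_j|$ in $\mathcal D_1$, we have $\mathbb P(\rho>y)\le(1-y)^m$. Together with Lemma A.1, these facts give a $\mathcal D_1$-measurable event $\mathcal A$, of probability $1-O(n^{-2})$, on which
$$R\le\bar R,\qquad\eta\lessapprox n^{-s/2},\qquad\rho\lessapprox n^{-1}.$$
Steps (ii)–(iv) take place on $\mathcal A$. Note that $G(|\theta|>R)\le2\rho$, and therefore
$$\|\hat g-g\|_1=2\int(g-\hat g)_+\le4\rho+4\eta\sqrt{2R}\lessapprox n^{-s/2}.\tag{A.8}$$

*(ii) Threshold rules.* We claim that, if $\zeta:=\sup_{|\theta|\le R}|\log\{u(\theta)/k\}|\le1$, then
$$\mathcal R(\delta[u])+d(\delta[u])^2\lessapprox n^{-s}+\zeta^2.\tag{A.9}$$
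The triangle inequality in $L_2(\phi(x-\cdot))$ gives $\|\sqrt{\hat f}-\sqrt f\|_\infty\le\eta$. If $|\theta|\le R$ and $\delta[u]\ne\delta^*$ at $(\theta,x)$, then
$$|\sqrt p-\sqrt{kf}|\le|\sqrt{\hat g\phi}-\sqrt{g\phi}|+|\sqrt{u\hat f}-\sqrt{kf}|\le K(\eta+\zeta).$$
Lemma A.3 thus bounds the contribution to $\mathcal R$ from $|\theta|\le R$, $|x|\le\bar R$.

The region $|\theta|\le R$, $|x|>\bar R$ contributes at most $(1+2k\bar R)n^{-3}$. On $|\theta|>R$, the integrand is at most $p+kf\,\delta[u]$, which contributes at most $2\rho+2kz\rho$. This bounds $\mathcal R$, and Lemma 2.2 then bounds $d^2$.

*(iii) The fitted threshold.* Put $b_0=\int\gamma^*(1-\gamma^*)g>0$ and $\widehat C(u)=\int\hat\gamma_u\hat g$. By (A.8) and (A.9) with $u\equiv k$,
$$|\widehat C(k)-(1-\beta)|\lessapprox n^{-s/2},\qquad\int_{-R}^R\hat\gamma_k(1-\hat\gamma_k)\hat g\ge b_0/2.$$
Shifting the logit of $\gamma$ by $y\in(0,1]$ in either direction moves $\gamma$ by at least $e^{-1}y\gamma(1-\gamma)$. Lemma A.2 and monotonicity in $u$ therefore give
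$$\widehat C(ke^{-4Ry})\ge\widehat C(k)+yb_0/6,\qquad\widehat C(ke^{4Ry})\le\widehat C(k)-yb_0/6.$$
For the second inequality, if $ke^{4Ry}\ge\hat\kappa(\theta)$, the coverage at $\theta$ drops to zero and the required decrease is immediate. Since $\widehat C(\hat k)=1-\beta$, it follows that $|\log(\hat k/k)|\lessapprox n^{-s/2}$.

Applying (A.9) to $\delta_0$ now yields
$$|\langle w_0,g\rangle|\le d(\delta_0)\lessapprox n^{-s/2},\qquad\langle q,g\rangle\ge b_0/2.$$
Also $\|w_0\|^2\le2\bar R$ and $\|q\|^2\le\bar R$. Hence $\mu\lessapprox n^{-s}$, and in particular $\mu\le\beta/4$.

*(iv) The calibration step.* Define $U$ and $N$ as in Appendix A.2, and let $\mathcal B=\{\|U\|\le\bar R^{-2}\}$. By (A.3), $\mathbb P(\mathcal B^c)\le\bar R^4Q\lessapprox n^{-s}$. On $\mathcal B$,
$$S(t)=S(0)+t\langle q,\tilde g\rangle-t^2\|q\|^2,\qquad\langle q,\tilde g\rangle\ge b_0/3.$$
Moreover, $|S(0)|\le2\bar R^{-3/2}$ and $|S(0)|\lessapprox n^{-s/2}+\|U\|$.

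Put $t_1=6|S(0)|/b_0$. Then $t_1\le1/2$ and $t_1\|q\|^2\le b_0/6$, so $S(-t_1)\le0\le S(t_1)$. Thus $\hat t$ exists and $|\hat t|\le t_1$. Since $8Rt_1=O(\bar R^{-1/2})$, Lemma A.2 allows us to apply (A.9) to $u_{\hat t}$. We obtain
$$\hat t^2+\mathcal R(\hat\delta)\lessapprox n^{-s}+\|U\|^2.$$
By (2.2) and (A.5), on $\mathcal A\cap\mathcal B$,
$$k\{L_G(\hat\delta)-L_G(\delta^*)\}+N=\mathcal R(\hat\delta)+\mu+\hat t^2\|q\|^2-\hat t\langle q,U\rangle\lessapprox n^{-s}+\|U\|^2.$$

*(v) Expectations.* The only first-order term in the last display is $N$. On $\mathcal A$, (A.3) gives
$$|\mathbb E(N\mathbf 1_{\mathcal B}\mid\mathcal D_1)|\le\|w_0\|\{B+\mathbb E(\|U\|\mathbf 1_{\mathcal B^c})\}\le\|w_0\|(B+\bar R^2Q)\lessapprox n^{-s}.$$
So $\mathcal A\cap\mathcal B$ contributes $\lessapprox n^{-s}$ to the excess length.

In every case $L_G(\hat\delta)\le2R+2z'$, and the moment bound gives $\mathbb ER^2\lessapprox1$. Hence $\mathcal A\cap\mathcal B^c$ contributes $\lessapprox n^{-s}$. By Cauchy–Schwarz, $\mathcal A^c$ contributes $\lessapprox n^{-1}$. This proves the bound.

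Finally, $k$, $b_0$ and the regularity integral depend only on $(G,\beta)$. Under Assumption 3.1(i), all other constants above are locally bounded in $c>0$, which gives the stated uniformity. ∎

### A.4 Proof of Proposition 4.1

We first treat constant $\kappa$. In that case every posterior has its mode at its mean. Letac, Mattner and Piccioni (2018) give a related characterization of the normal law through medians.

**Lemma A.4.** *If $g$ is positive and continuous and $\kappa$ is constant, then $G$ is Gaussian.*

*Proof.* By (A.2), $\pi(\cdot\mid x)$ is proportional to $\exp\{x\,\cdot-\Lambda^*(\cdot)\}$. Let $P_\theta$ be the posterior at $x=x_\theta$. It is log-concave, has mean and mode $\theta$, and has maximal density $\kappa$. Its variance is
$$v(\theta)=\Lambda''(x_\theta)=1/(\Lambda^*)''(\theta).$$
The inequality of Brascamp and Lieb (1976) states that a density $e^{-W}$ with $W''>0$ has variance at most $\int e^{-W}/W''$. Here it reads
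$$v(\theta)\le\int v\,dP_\theta.\tag{A.10}$$

If the density of $P_\theta$ at $\theta+y$ is $\kappa e^{-a}$, log-concavity gives $1\ge\kappa|y|\int_0^1e^{-at}dt\ge\kappa|y|/(1+a)$. That density is therefore at most $\kappa e^{1-\kappa|y|}$, and $v$ is bounded. Also $v\ge1/(12\kappa^2)$, because the density is at most $\kappa$.

Let $\ell(\theta)=\log(1+\theta^2)$. Taylor's formula and the uniform exponential tails give
$$\int\ell\,dP_\theta-\ell(\theta)=\tfrac12\ell''(\theta)v(\theta)+O(|\theta|^{-3}).$$
Since $\ell''(\theta)\sim-2/\theta^2$, this is negative for $|\theta|>L$, for some $L$.

For $\varepsilon>0$, the function $v-\varepsilon\ell$ attains its maximum. By (A.10), at any $|\theta|>L$ it is strictly smaller than its $P_\theta$-average, so the maximum lies in $[-L,L]$. Letting $\varepsilon\downarrow0$ shows that $v$ attains its supremum.

At a maximizer, (A.10) and the positivity of the density of $P_\theta$ force $v$ to be constant. Hence $\Lambda^*$ is quadratic, and $g$ is Gaussian by (A.2). ∎

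*Proof of Proposition 4.1.* Write $\lambda=\log\kappa$ and $F(\theta,w)=\gamma_{e^w}(\theta)$. Let $E$ be the set of $w<\sup\lambda$ for which $F(\cdot,w)$ is entire. Suppose that $E$ is not a null set. By Lemmas 2.1 and A.4, it suffices to show that $\lambda$ is constant.

*(i) Analyticity of $\lambda$.* For $w\in E$, the function $F(\cdot,w)$ is not identically zero, so it cannot vanish on an interval. By (2.1), $w\le\inf\lambda$. Since $E$ has at least two points, some $w\in E$ satisfies $w<\inf\lambda$. Inverting $\Gamma(\theta,\cdot)$ in (2.1) at this $w$ shows that $\lambda$ is real-analytic on $\mathbb R$.

*(ii) A threshold with a singularity.* Suppose that $\lambda$ is not constant. Choose $\vartheta_0$ and $\vartheta_1$ with $\lambda(\vartheta_1)<\lambda(\vartheta_0)$ and $\lambda'\ne0$ on the closed segment between them. Put $w_1=\lambda(\vartheta_1)$.

By (2.1), $F(\cdot,w_1)$ is real-analytic along this segment except at $\vartheta_1$. As $\theta$ approaches $\vartheta_1$ along the segment, it is asymptotic to a positive multiple of $|\theta-\vartheta_1|^{1/2}$. Its Taylor series at $\vartheta_0$ must therefore have a finite radius of convergence.

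*(iii) Propagation between thresholds.* We use an argument of Hartogs type, as in the theory of separately analytic functions (Siciak, 1969). Since $E\subset(-\infty,w_1]$, some interval $I=[w_0,w_1]$ meets $E$ in a non-null set.

The function $F$ is real-analytic near $\{\vartheta_0\}\times I$. By compactness, it extends to a bounded holomorphic function on $\{|\theta-\vartheta_0|<\varrho\}\times\Omega$, where $\varrho>0$ and $\Omega\subset\mathbb C$ is an open rectangle containing $I$. Write
$$F(\theta,w)=\sum_{j\ge0}a_j(w)(\theta-\vartheta_0)^j.$$
Each $a_j$ is holomorphic on $\Omega$, with $|a_j|\le K\varrho^{-j}$.

The Borel set $\{w\in I:|a_j(w)|^{1/j}\to0\}$ contains $E\cap I$, so it has positive measure. By Egorov's theorem, the convergence is uniform on a compact subset $E_0$ of positive measure. Step (ii) shows that $w_1\notin E_0$.

The set $E_0$ is nonpolar, so its harmonic measure $\omega$ at $w_1$ in the domain $\Omega\setminus E_0$ is positive. The two-constants theorem (Ransford, 1995, Section 4.3) gives
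$$|a_j(w_1)|\le\Big(\sup_{E_0}|a_j|\Big)^\omega(K\varrho^{-j})^{1-\omega}.$$
Hence $|a_j(w_1)|^{1/j}\to0$, contradicting step (ii). ∎

### A.5 Proofs of Theorem 4.1 and Corollary 4.1

**Lemma A.5 (Two-prior inequality).** *Let $c\ge0$. Suppose that $G\in\mathcal G_c$ has a positive continuous density and that (M) holds. Let $|\psi|\le1$ and $\int\psi g=0$. Suppose that $g(1\pm\varepsilon_0\psi)$ are densities of priors in $\mathcal G_c$, where $0<\varepsilon_0\le1$. Put $\chi^2=\int\{(\psi g)\star\phi\}^2/f$ and $\Delta_n=\Delta_n(G,c)$. Then*
$$\Big|\int\gamma^*\psi g\Big|\le K\Big\{\frac{\Delta_n}{\varepsilon_0}+\sqrt{\Delta_n}\,(1+\sqrt n\,\chi)\Big\},$$
*where $K$ depends only on $G$ and $\beta$.*

*Proof.* Changing the sign of $\psi$ if necessary, assume that $\int\gamma^*\psi g\ge0$. Put $\varepsilon=\min\{\varepsilon_0,(\sqrt n\chi)^{-1}\}$ and $g'=g(1-\varepsilon\psi)$. By convexity, $G'\in\mathcal G_c$.

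Let $W$ be the likelihood ratio of $X_1,\dots,X_n$ under $G'$ against $G$. With expectations under $G$,
$$\mathbb EW=1,\qquad\mathbb E(W-1)^2=(1+\varepsilon^2\chi^2)^n-1\le2n\varepsilon^2\chi^2\le2.$$

Let $\hat\delta$ be valid with finite excess length $\mathcal E$. Write $Y=C_G(\hat\delta)-(1-\beta)$ and $d=d(\hat\delta)$, so that $|Y|\le d$. Validity at $G$, (2.2) and Lemma 2.2 give
$$0\le\mathbb EY\le k\mathcal E,\qquad\mathbb Ed^2\le K\mathcal E.$$
The variable $Y'=C_{G'}(\hat\delta)-(1-\beta)$ satisfies
$$\Big|Y'-Y+\varepsilon\int\gamma^*\psi g\Big|\le\varepsilon d.\tag{A.11}$$
Validity at $G'$ means that $\mathbb E(WY')\ge0$. Therefore
$$\varepsilon\int\gamma^*\psi g\le\mathbb EY+\mathbb E\{(W-1)Y\}+\varepsilon\,\mathbb E(Wd)\le k\mathcal E+K\varepsilon(1+\sqrt n\chi)\sqrt{\mathcal E}.$$
Divide by $\varepsilon$ and take the infimum over procedures. The result follows from $1/\varepsilon\le1/\varepsilon_0+\sqrt n\chi$ and $\Delta_n\le2z$. ∎

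We apply the lemma to oscillating perturbations. Suppose that $H\ge aN(0,v)$, and put $V=v+c^2$. For $t>0$ and a phase $\omega$, define $\psi$ by
$$\psi(\theta)g(\theta)=\frac a2\phi_{\sqrt V}(\theta)\{\cos(t\theta+\omega)-e^{-Vt^2/2}\cos\omega\}.\tag{A.12}$$
Then $|\psi|\le1$ and $\int\psi g=0$. By (A.1), $\psi g=\nu\star N(0,c^2)$ for a function $\nu$ with
$$|\nu|\le ae^{c^2Vt^2/(2v)}\phi_{\sqrt v}.$$
The same identity gives $|(\psi g)\star\phi|\le ae^{-Vt^2/\{2(V+1)\}}\phi_{\sqrt{V+1}}$, while $f\ge a\phi_{\sqrt{V+1}}$. Thus Lemma A.5 applies with
$$\varepsilon_0=e^{-c^2Vt^2/(2v)},\qquad\chi\le e^{-Vt^2/\{2(V+1)\}}.\tag{A.13}$$

Let $\Psi(t)=\int e^{it\theta}\gamma^*(\theta)\phi_{\sqrt V}(\theta)\,d\theta$, and choose $\omega$ so that $e^{i\omega}\Psi(t)=|\Psi(t)|$. We conclude that, for all $n$ and all $t>0$,
$$|\Psi(t)|\le K\Big[\Delta_ne^{c^2Vt^2/(2v)}+\sqrt{n\Delta_n}\,e^{-Vt^2/\{2(V+1)\}}+\sqrt{\Delta_n}+e^{-Vt^2/2}\Big].\tag{A.14}$$

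*Proof of Theorem 4.1.* By (L), $G$ is not Gaussian. Take $\beta$ such that (M) holds and $\gamma^*$ is not entire. By Lemma 2.2 and Proposition 4.1, this covers almost every $\beta$.

Fix $s'\in(s,1)$ and put $T_n^2=2\log n/(2+c^2)$. Then $n^s=e^{c^2T_n^2/2}$ and $n^{1-s}=e^{T_n^2}$. Choose $v$ large and $\eta>0$ small so that
$$\frac Vv(1+\eta)^2<\frac{s'}s,\qquad\frac V{V+1}>\frac{1-s'}{1-s}.$$
By (A.14), there is $b>0$ such that
$$\Delta_n\le n^{-s'}\quad\Longrightarrow\quad\sup_{T_n\le t\le(1+\eta)T_n}|\Psi(t)|\le Ke^{-bT_n^2}.\tag{A.15}$$

Suppose that $\Delta_n\le n^{-s'}$ for all large $n$. The intervals in (A.15) cover a half-line, and $\Psi(-t)=\overline{\Psi(t)}$. Hence $\Psi$ has Gaussian decay. Since $\gamma^*$ is continuous, Fourier inversion shows that $\gamma^*\phi_{\sqrt V}$ is entire. So is $\gamma^*$, a contradiction.

Thus $\Delta_n>n^{-s'}$ infinitely often, for every $s'\in(s,1)$. ∎

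*Proof of Corollary 4.1.* In view of Theorems 3.1, 3.2 and 4.1, it remains to check (L) when $c<c_0(G)$. Write $G=H'\star N(0,c'^2)$ with $c'>c$. Then $H$ has density $h=H'\star\phi_{\sqrt{c'^2-c^2}}$.

The kernel here is a constant multiple of $\phi_{c'}^{\,j}$, with $j=c'^2/(c'^2-c^2)\ge1$. Jensen's inequality gives $h\ge K^{-1}g^j$. Since $r<2$, this implies (L). ∎

### A.6 Proof of Theorem 4.2

*Part (i).* Let $G=N(m_0,\tau^2)$ and $b=\tau^2/(1+\tau^2)$. Put $\eta=n^{-a}$ for a small $a>0$. Let $\delta^\circ$ be the oracle rule for $G$ at level $1-\beta+2\eta$. It is an interval centered at $bx+(1-b)m_0$, and its length exceeds $L_G(\delta^*)$ by $O(\eta)$.

Write $X_0=\theta_0+Z$. Then
$$\theta_0-bX_0-(1-b)m_0=(1-b)(\theta_0-m_0-\tau^2Z).$$
Under any prior $G'$, we therefore have $C_{G'}(\delta^\circ)=\langle\mathbf 1_I,G'\star\phi_{\tau^2}\rangle$, for a known interval $I$ of bounded length.

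Estimate this coverage by $\widetilde C=\langle\mathbf 1_I,\tilde g\star\phi_{\tau^2}\rangle$, where $\tilde g$ is given by (3.1) with $T^2=\tfrac12\log m$. By Plancherel's theorem, uniformly over all priors,
$$\mathbb E_{G'}\{\widetilde C-C_{G'}(\delta^\circ)\}^2\le K(e^{-\tau^4T^2}+Te^{T^2}/m)\le\eta^3,$$
provided that $a$ is small enough and $n$ is large. Use $\delta^\circ$ if $\widetilde C\ge1-\beta+\eta$, and report $X_0\pm z'$ otherwise.

If $C_{G'}(\delta^\circ)\ge1-\beta$, both choices have sufficient coverage. If not, Chebyshev's inequality shows that $\delta^\circ$ is used with probability at most $\eta$. The coverage is then at least $(1-\eta)(1-\beta/2)\ge1-\beta$. So the procedure is valid over $\mathcal G_0$.

Under $G$, the standard interval is used with probability at most $\eta$. The excess length is therefore $O(\eta)$.

*Part (ii).* Take $\beta$ such that (M) holds and $\gamma^*$ is not entire. Suppose that $\Delta_n(G,0)=O(n^{-a})$ for some $a>0$.

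Fix $L>0$, put $g_L=\min_{[-L,L]}g$, and let $P_j$ be the Legendre polynomial of degree $j\ge1$. Apply Lemma A.5 with $\varepsilon_0=1$ and
$$\psi(\theta)g(\theta)=g_LP_j(\theta/L)\mathbf 1\{|\theta|\le L\}.$$
The moments $m_i=\int\theta^i\psi g$ vanish for $i<j$ and satisfy $|m_i|\le L^i$. In terms of the Hermite polynomials,
$$(\psi g)\star\phi=\phi\sum_{i\ge j}\frac{m_i\mathrm{He}_i}{i!}.$$
Also $f/\phi\ge g_L\int_{-L}^Le^{-\theta^2/2}d\theta$, by the symmetry of the interval. Orthogonality gives
$$\chi^2\le K\sum_{i\ge j}\frac{L^{2i}}{i!}\le K\frac{L^{2j}}{j!},$$
with $K$ depending on $L$. Taking $n=\lceil j!/L^{2j}\rceil$ in Lemma A.5, we get, for large $j$,
$$\Big|\int_{-L}^L\gamma^*(\theta)P_j(\theta/L)\,d\theta\Big|\le K\Big(\frac{L^{2j}}{j!}\Big)^{a/2}.$$

These coefficients decay faster than any geometric sequence, while $|P_j(\zeta)|\le(2|\zeta|+1)^j$ on $\mathbb C$. The Legendre series therefore defines an entire function equal to $\gamma^*$ on $[-L,L]$. The functions obtained for different $L$ coincide by the identity theorem. Hence $\gamma^*$ is entire, a contradiction. ∎

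### A.7 Proofs of Propositions 4.2 and 4.3

*Proof of Proposition 4.2.* We first check that Lemma A.5 applies. If $H$ has a finite second moment, (M) follows from regularity as in Lemma A.3. For a general $H$ we use the following form of that argument.

By (A.7), (M) holds as soon as $\int g\,|\log(\kappa/k)|^{-1/2}<\infty$. When $H$ has an infinite second moment, we include this condition in the meaning of "regular" in Proposition 4.2. By the argument of Lemma 2.2, it too holds for almost every $\beta$. Thus (A.14) is available.

Since $c>0$, $\kappa$ is real-analytic by (A.2). As $\inf\kappa<k<\sup\kappa$, there is a point $\vartheta$ with $\kappa(\vartheta)=k$. Regularity forces $\kappa'(\vartheta)\ne0$.

Put $h=\gamma^*\phi_{\sqrt V}$. By (2.1), $|h(\vartheta+y)|\le K|y|^{1/2}$ for all $y$. Moreover, for some $A_0>0$ and one choice of sign,
$$T^{1/2}h(\vartheta+y/T)\longrightarrow A_0(\pm y)_+^{1/2}\qquad\text{as }T\to\infty.$$

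Fix $\eta>0$ and a nonzero smooth function $\omega\ge0$ with compact support in $(1,1+\eta)$. Let $\check\omega(y)=\int\omega(\tau)e^{i\tau y}d\tau$. By Fubini's theorem and dominated convergence,
$$T^{3/2}\int\omega(\tau)e^{-i\tau T\vartheta}\Psi(\tau T)\,d\tau=T^{1/2}\int h(\vartheta+y/T)\check\omega(y)\,dy\longrightarrow A_0\int(\pm y)_+^{1/2}\check\omega(y)\,dy.$$
The limit is a nonzero multiple of $\int\omega(\tau)\tau^{-3/2}d\tau$. Consequently, for all large $T$,
$$\sup_{T\le t\le(1+\eta)T}|\Psi(t)|\ge K^{-1}T^{-3/2}.\tag{A.16}$$

Under (L), (A.15) and (A.16) show that $\Delta_n(G,c)>n^{-s'}$ for all large $n$, whenever $s<s'<1$. This is the second claim.

For the first claim, note that $g\ge a\phi_{\sqrt v}$ for $v=c^2/2$ and some $a>0$. Apply (A.14) for the class $\mathcal G_0$, so that $V=v$ and the first exponential factor equals one. With $T^2=(v+1)\log n/v$, (A.16) gives
$$T^{-3/2}\le K\{\sqrt{\Delta_n(G,0)}+n^{-1/2}\},$$
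and the claim follows. ∎

*Proof of Proposition 4.3.* Take $\beta$ as in the proof of Theorem 4.1, and suppose that $a>\alpha/2$. By (2.2), Lemma 2.2 and the two hypotheses, $\mathbb E_Gd(\hat\delta_n)\le Kn^{-b'}$ for some $b'>0$.

Use the perturbation (A.12) and the notation of Lemma A.5, now with $\varepsilon=\min\{\varepsilon_0,(2\sqrt n\chi)^{-1}\}$. Then $g'\le2g$ and $\mathbb E(W\wedge1)\ge1/2$. By (A.11),
$$\varepsilon\Big|\int\gamma^*\psi g\Big|\le|Y|+|Y'|+\varepsilon d.$$
Multiply by $W\wedge1$ and take expectations under $G$. This gives
$$|\Psi(t)|\le K\big\{n^{-a}(\varepsilon_0^{-1}+\sqrt n\chi)+n^{-b'}+e^{-Vt^2/2}\big\}.$$

Take $n=\lceil e^{(1+c^2)t^2}\rceil$. The inequality $a>\alpha/2$ implies both $a(1+c^2)>c^2/2$ and $(1/2-a)(1+c^2)<1/2$. By (A.13), $\Psi$ then has Gaussian decay when $v$ is large enough. Hence $\gamma^*$ is entire, a contradiction. ∎
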